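\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Delegated Information Provision in Many Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A designer limits what a persuader may learn, and the persuader decides how much of it to pass on. I show that with a multidimensional state, such limits can extract almost everything the persuader wants to conceal, by tying it to what he wants to disclose. For quadratic payoffs and independent attributes, one family of determinant inequalities characterizes the attainable estimation errors, up to a factor that depends neither on the number of attributes nor on the persuader's stakes. The bound is attained by staggered rounding, in which concealed attributes shift the brackets used to measure disclosed ones. A linear program gives the designer's optimal value up to such a factor. I also give a criterion for profitable restrictions under general smooth payoffs and correlated attributes. For nondegenerate quadratic payoffs, it implies that a designer who values all information should delegate fully only if the persuader wants to reveal everything or nothing. In the Rayo--Segal model of sponsored recommendations, restricting the platform's data benefits consumers under every positive, bounded prior density.
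\end{abstract}

\section{Introduction}

Those who produce information for others seldom want to hide all of it. A platform is glad to tell consumers which product suits them, but not how soon it will break. A drug maker wants physicians to know the right dose, and is less eager to discuss side effects. A regulator who cannot compel disclosure can often still decide which data or tests the producer may use. How much of the concealed information can she bring to light in this way?

\citet{BCP}, henceforth BCP, pose this question as one of delegation. A designer chooses an upper bound on the information of an experimenter, who then commits to a garbling of it in order to influence a decision maker (DM). BCP solve the problem for a one-dimensional state and $S$-shaped payoffs. There, a restriction gives up precision on one interval of states to gain precision on another. I study the same game with a multidimensional state, and find that the same instrument can accomplish much more.

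The reason is that the designer can \emph{tie} information. Suppose the experimenter wants the DM to learn $\omega_1$ but not $\omega_2$. Left alone, he reveals the first and conceals the second. Now let him observe $\omega_2$, but only a bracket containing $\omega_1$, and let the bracket boundaries move with $\omega_2$. Pooling two values of $\omega_2$ then means pooling two different brackets, which blurs $\omega_1$. If he cares enough about $\omega_1$, he passes on everything. The DM learns $\omega_2$ exactly and $\omega_1$ almost exactly.

The main result determines how far tying, or any other restriction, can go. Let the attributes be independent, and let the experimenter's payoff from posterior mean $m$ be $m^\top Qm$ with $Q$ diagonal. Write $|Q|$ and $Q_-$ for the absolute value and the negative part of $Q$. Theorem~\ref{thm:main} says that a diagonal matrix $E$ of small mean squared errors is attainable, up to a constant factor, if and only if
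\[
\det(I+tE|Q|)\ \ge\ \det(I+tQ_-)\qquad\text{for all }t>0 .
\]
The factor is independent of the dimension and of $Q$, and deterministic partitions into boxes suffice. The theorem thus reduces a nonconvex problem over all signals to a convex one with one variable per attribute. It also identifies exactly those sequences of environments in which the first best becomes attainable. When conflict is so severe that errors must remain large, Theorem~\ref{thm:value} gives the designer's optimal gain, again up to a constant factor.

I also ask when a restriction helps at all. Theorem~\ref{thm:never} allows correlated attributes and general smooth payoffs. For nondegenerate quadratic payoffs and a designer who values all information, it gives a complete answer: full delegation is optimal if and only if the experimenter's payoff is convex or concave. The proof bends the experimenter's preferred signal on a very small scale, and assumes no regularity of that signal.

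\paragraph*{Related Literature.}
Besides BCP, the closest papers are \citet{Ich}, who characterizes the payoffs attainable by limiting a sender's information when actions are binary, and \citet{LMW} and \citet{ABS}, who study a strategic garbler in abstract state spaces. These authors identify the incentive constraint used here. \citet{ABS} express the value as a constrained concavification, and \citet{LMW} show that withholding some information can redirect attention to other information. To my knowledge, earlier work does not determine how much a restriction can extract as a function of the experimenter's stakes.

Unrestricted multidimensional persuasion is analyzed by \citet{RS}, \citet{Tam}, \citet{MS}, \citet{KS}, and \citet{DK}; I use the duality theorem of the last paper. Linking issues is known to relax incentive constraints in mechanism design and cheap talk \citep{JS,CH}. So is control over a cheap-talk sender's information \citep{Iva,Kra}. Here the sender has full commitment, and the designer and the DM share no secret.

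Several ideas come from other fields. Carrying a message in the offset of a quantizer is the watermarking method of \citet{CW}. The necessity proof follows the pattern of a rate--distortion converse \citep{CT}. The sufficiency proof uses the tree codes of \citet{Sch} to obtain a discrete, dimension-free relative of the embedding theorems for rectangles in \citet{Guth}. The perturbation behind Theorem~\ref{thm:never} is related to the finding of \citet{DS} that principal curves are saddle points.

\section{Model}

\paragraph*{State and payoffs.}
The state $\omega\in[0,1]^d$ has a positive, bounded density. Its coordinates are called \emph{attributes}. If the DM's posterior mean is $m$, the experimenter (he) receives $G(m)$ and the designer (she) receives $u(m)$, where $G\in C^3(\R^d)$ and $u\in C^2(\R^d)$. Affine terms in either payoff are irrelevant. Call $G$ \emph{quadratic} if $G(m)=m^\top Qm$ with $Q$ symmetric and nonsingular.

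\paragraph*{Restrictions.}
The designer publicly chooses a signal about $\omega$, the \emph{restriction}. The experimenter publicly chooses a garbling of it, whose realization the DM observes. I call the resulting random posterior mean $m$ an \emph{experiment}. Its \emph{error profile} $e(m)$ has entries $e_i(m)=\E(\omega_i-m_i)^2$. Best replies exist because the mean-preserving contractions of a distribution form a compact set.

\paragraph*{Incentive compatibility and optimality.}
An experiment is \emph{incentive compatible} (IC) if it is a best reply to some restriction. Equivalently, the experimenter weakly prefers it to each of its garblings. A \emph{full-delegation outcome} is a best reply to the fully revealing restriction. Full delegation is \emph{optimal} if some such outcome maximizes $\E u(m)$ over IC experiments. As in BCP, ties are thus resolved in the designer's favor.

For quadratic payoffs, incentive compatibility is a familiar pairwise condition \citep{RS,KS}.

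\begin{lemma}\label{lem:IC}
If $G$ is quadratic, an experiment is IC if and only if $G(x-x')\ge0$ for all $x,x'$ in its support.
\end{lemma}

\begin{proof}
A garbling lowers the experimenter's payoff by $\frac12\E G(m-m')$, where $m$ and $m'$ are independent copies given the garbled signal. This proves sufficiency. If $G(x-x')<0$, he gains by pooling equal masses from small neighborhoods of $x$ and $x'$.
\end{proof}

The quantitative results use the following structure. Theorem~\ref{thm:never} does not, and Section~\ref{sec:beyond} relaxes it.

\begin{assumption}\label{as}
The attributes are independent, with densities between $1/\bar h$ and $\bar h$. They are divided into nonempty sets $\A$ (\emph{aligned}) and $\B$ (\emph{contested}), and there are \emph{stakes} $g_i>0$ such that
\[
G(m)=\sum_{i\in\A}g_im_i^2-\sum_{j\in\B}g_jm_j^2 .
\]
\end{assumption}

For instance, let the DM take action $m_i$ on issue $i$, and let the experimenter lose $\lambda_i(m_i-\beta_i\omega_i)^2$. The issue is aligned if $\beta_i>1/2$ and contested if $\beta_i<1/2$, with stake $\lambda_i|2\beta_i-1|$. I write $\asymp$ for equality up to a factor that depends only on $\bar h$.

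\section{Benchmark: Full Delegation}

Under Assumption~\ref{as}, an unrestricted experimenter reveals the aligned attributes and nothing else, since this maximizes every term of his payoff. Restricting each attribute separately does not help: he forwards the signals about $\A$ and drops those about $\B$.

In general, full-delegation outcomes have no closed form. I need only the following facts. Let $\ell_x(z)=G(x)+\nabla G(x)\cdot(z-x)$.

\begin{lemma}\label{lem:price}
Let $X$ be a full-delegation outcome with distribution $F$ and support $\Gamma$, and define $p=\max_{x\in\Gamma}\ell_x$ on $\R^d$.
\begin{enumerate}
\item[(1)] $p\ge G$ on $[0,1]^d$, with equality on $\Gamma$, and $p(\omega)=\ell_X(\omega)$ almost surely.
\item[(2)] For $F$-almost every $x$ there is $M_x<\infty$ such that every affine $\ell\le p$ satisfies
\begin{equation}\label{eq:slack}
|\nabla\ell-\nabla G(x)|^2\le M_x\,\big(G(x)-\ell(x)\big).
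\end{equation}
\end{enumerate}
\end{lemma}

\section{Attainable Precision}

Assumption~\ref{as} holds throughout this section.

\subsection{Staggered Rounding}

\begin{definition}
A \emph{staggered rounding} is the following deterministic signal. It reports the first $n_j\ge0$ binary digits of each contested attribute $j$. These digits jointly determine an \emph{offset} $o_i\in[0,1]$ for each aligned attribute $i$. The signal also reports which of $N_i\ge2$ brackets contains $\omega_i$, where the brackets are cut at the prior quantiles of order
\[
\frac{n+o_i/2}{N_i},\qquad n=1,\dots,N_i-1 .
\]
\end{definition}

In two dimensions the cells resemble a brick wall whose rows are shifted against each other. Each cell is a box, so the posterior mean of an attribute is its prior mean on the corresponding side. Any two posterior means $m,m'$, with offsets $o,o'$, satisfy
\begin{equation}\label{eq:bracket}
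|m_i-m_i'|\ \ge\ \frac{|o_i-o_i'|}{4\bar hN_i}\qquad(i\in\A).
\end{equation}
To see this, write $m_i$ as an average of the quantile function, whose slope is at least $1/\bar h$. If the two brackets have the same rank, their endpoints move in the same direction, and at least one moves by $|o_i-o_i'|/(2N_i)$ in quantile terms. If their ranks differ, both endpoints move in the same direction by at least $1/(2N_i)$.

\subsection{Characterization}

Let $P$ be the set of $e\in[0,\infty)^d$ such that
\begin{equation}\label{eq:P}
\sum_{i\in\A}\log(1+tg_ie_i)\ \ge\ \sum_{j\in\B}\log^+\frac{1+tg_j}{1+tg_je_j}\qquad\text{for all }t>0,
\end{equation}
where $\log^+=\max\{\log,0\}$. This set is convex and closed under increases in $e$. If $e_j\le1$ on $\B$, then \eqref{eq:P} is the determinant inequality in the Introduction.

\begin{theorem}\label{thm:main}
There is a constant $\kappa\ge1$, depending only on $\bar h$, such that the following hold in every dimension and for all stakes.
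\begin{enumerate}
\item[(1)] Every IC experiment $m$ satisfies $\kappa\,e(m)\in P$.
\item[(2)] If $e\in P$ is strictly positive and $e_i\le1/\kappa$ for all $i\in\A$, then there is a staggered rounding whose experiment $m$ is the unique best reply to it and satisfies $e(m)\le\kappa e$.
\end{enumerate}
\end{theorem}

Think of $1/t$ as a resolution, measured in units of the experimenter's payoff. The right side of \eqref{eq:P} counts the contested information that must be protected at that resolution. The left side counts the room created by blurring the aligned attributes. Room must suffice at every resolution, and, up to constants, nothing else matters. The limit $t\to0$ compares total payoffs, while large $t$ compares numbers of dimensions. The cap $e_i\le1/\kappa$ reflects that no attribute can be blurred beyond its prior.

\subsection{Sketch of the Proof}

For necessity, give an observer the aligned attributes and a noisy measurement of the DM's errors. The observer can then estimate the aligned coordinates of $m$. By Lemma~\ref{lem:IC}, these determine the contested coordinates in a Lipschitz way, so the observer can estimate the contested attributes. All this information must have come through the noisy measurement, whose capacity is limited by the size of the errors.

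For sufficiency, in view of Lemma~\ref{lem:IC} and \eqref{eq:bracket}, distant contested values must receive distant offsets. The next lemma is the core of the construction.

\begin{lemma}\label{lem:offsets}
There is a universal constant $C_0$ with the following property. For every strictly positive $e\in P$, there are integers $n_j\ge0$ with $4^{-n_j}\le4^8e_j$, and a map $o\colon[0,1)^\B\to[0,1]^\A$ that depends only on the first $n_j$ binary digits of each coordinate $j$, such that for all $y,y'$,
\[
\sum_{j\in D}g_j(y_j-y_j')^2\ \le\ C_0\sum_{i\in\A}g_ie_i\big(o_i(y)-o_i(y')\big)^2 .
\]
Here $D$ is the set of $j$ for which these digits of $y_j$ and $y_j'$ do not all agree.
\end{lemma}

The idea is to copy each contested digit into a digit of an offset that matters at least as much to the experimenter. Two difficulties arise. First, digits from different attributes must be separated by blanks, and too many blanks would destroy the constant factor. A scheduling argument gets by with three blanks per contested attribute. Second, a digit may matter more than any offset digit that remains. Such digits are spread over many offsets by an error-correcting code, for which \eqref{eq:P} leaves enough room.

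\section{Optimal Delegation}

\subsection{When Restrictions Are Profitable}

I now drop Assumption~\ref{as}. For a full-delegation outcome $X$, let $\Sigma(x)=\Cov(\omega\mid X=x)$. Its range consists of the directions in which the experimenter withholds information at $x$.

\begin{theorem}\label{thm:never}
Let $X$ be a full-delegation outcome with support $\Gamma$. Suppose that, with positive probability, $X$ takes a value $x$ such that
\begin{enumerate}
\item[(a)] $D^2G(x)$ is nonsingular and has a positive eigenvalue;
\item[(b)] $G(x')>\ell_x(x')$ for all $x'\in\Gamma\setminus\{x\}$;
\item[(c)] $v^\top D^2u(x)v>0$ for some $v$ in the range of $\Sigma(x)$.
\end{enumerate}
Then some IC experiment gives the designer strictly more than $X$.
\end{theorem}

Condition (b) always holds weakly. Its strict form says that the experimenter loses from mixing a little of another message into $x$. Condition (c) says that the designer values something that is withheld. For quadratic $G$, condition (b) holds almost surely: $G(x')-\ell_x(x')$ equals $G(x)-\ell_{x'}(x)$, which is positive by \eqref{eq:slack}. This gives a characterization in terms of primitives.

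\begin{corollary}\label{cor:iff}
Let $G$ be quadratic and let $D^2u$ be positive definite. Full delegation is optimal if and only if $G$ is convex or concave.
\end{corollary}

\begin{proof}
If $G$ is convex, the experimenter reveals the state. If $G$ is concave, only the uninformative experiment is IC. Otherwise (a) holds and full revelation is not IC, so every full-delegation outcome satisfies (c) with positive probability.
\end{proof}

The perturbation differs from that of BCP, who move the boundary of a pooling interval. Take two groups of messages within distance $r$ of each other. Reassign a fraction $\eps$ of the first group's states between the two, according to the withheld information. The mixing costs the designer order $\eps r^2$. It also moves posterior means by order $\eps$ in a withheld direction, which gains order $\eps^2$. If $r^2\ll\eps\ll r$, the gain dominates, and the movement is too small, relative to the distances between messages, to provoke much garbling.

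\subsection{The Value of Optimal Restrictions}

Return to Assumption~\ref{as}, and let $u(m)=\sum_iw_im_i^2$ with $w\ge0$. The designer's loss relative to full information is $w\cdot e(m)$. By Theorem~\ref{thm:main}, her minimal loss lies between $L(\kappa)/\kappa$ and $\kappa L(1/\kappa)$, where
\[
L(c)=\inf\{w\cdot e:\ e\in P,\ e_i\le c\text{ for all }i\in\A\}
\]
is the value of a convex program. When conflict is severe, the more informative quantity is her gain relative to no information, $V^*=\sup_{m\text{ IC}}\sum_iw_i\Var(m_i)$.

\begin{theorem}\label{thm:value}
Under Assumption~\ref{as}, $V^*\asymp\sum_{i\in\A}w_i+\max_v\sum_{j\in\B}w_jv_j$, where $v\in[0,1]^\B$ is subject to
\begin{equation}\label{eq:LP}
\sum_{j\in\B}v_j\min\{1,tg_j\}\le\sum_{i\in\A}\log(1+tg_i)\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

Full delegation yields only the first term.

\subsection{Comparative Statics}

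Let $\eps^*$ be the infimum of $\max_ie_i(m)$ over IC experiments, and let
\[
\hat\eps(Q)=\min\{\eps\ge0:\ \det(I+t\eps|Q|)\ge\det(I+tQ_-)\text{ for all }t>0\}.
\]

\begin{corollary}\label{cor:rates}
Under Assumption~\ref{as}, $\eps^*\asymp\hat\eps(Q)$. Hence, along any sequence of environments with a common $\bar h$, all errors can be made to vanish uniformly if and only if $\hat\eps(Q)\to0$. With $k$ aligned attributes of stake $a$ and $n$ contested attributes of stake $b\le a$,
\[
\eps^*\asymp\frac{nb}{ka}\quad\text{if }n\le k,\qquad\qquad \eps^*\asymp\Big(\frac ba\Big)^{k/n}\quad\text{if }n\ge k .
\]
\end{corollary}

Under full delegation, an arbitrarily small stake $b$ keeps an attribute entirely concealed. Under optimal restrictions, small conflicts cause small losses. When aligned attributes are in the majority, only total stakes matter. When they are in the minority, their number determines the exponent.

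\section{Application: Sponsored Recommendations}

In the model of \citet{RS}, a product has value $\omega_1$ to a consumer and earns a platform the commission $\omega_2$. The consumer buys if her expected value exceeds a private outside option that is uniform on $[0,1]$. Thus $G(m)=m_1m_2$, and consumer surplus is $u(m)=m_1^2/2$. Value and commission may be correlated.

\begin{corollary}
For every positive, bounded prior density, some restriction on the platform's data strictly raises consumer surplus.
\end{corollary}

\begin{proof}
Let $X$ be the full-delegation outcome that consumers like best. If $X_1=\omega_1$ almost surely, then $\ell_X(\omega)=G(\omega)-G(\omega-X)=G(\omega)$. Lemma~\ref{lem:price} would then give $G=p$ on the square, although $G$ is not convex. So (c) holds with positive probability, and Theorem~\ref{thm:never} applies.
\end{proof}

BCP's case for data restrictions without any taste for privacy therefore extends to platforms that steer consumers toward profitable products. It does so even with a uniform outside option, under which a platform with a fixed commission would have no reason to conceal anything.

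\section{Beyond Separable Quadratic Persuasion}\label{sec:beyond}

\paragraph{Other payoffs.}
Let $G_0$ be as in Assumption~\ref{as}. By Jensen's inequality, adding a convex function to the experimenter's payoff preserves incentive compatibility. Hence part (2) of Theorem~\ref{thm:main} holds for every $G$ such that $G-G_0$ is convex, and part (1) holds for every $G$ such that $G_0-G$ is convex. Only bounds on curvature matter. For example, take BCP's $S$-shaped problem and add an independent, uniform, aligned attribute with stake $a$. The errors on both attributes can then be made $O(1/a)$, whereas full delegation yields the same upper censorship for all $a$.

\paragraph{Gaussian states.}
With a normal prior, as in \citet{Tam}, independence and separability can be dropped at the cost of a logarithm.

\begin{proposition}\label{prop:gauss}
Let $\omega$ be normal with nonsingular covariance $\Sigma$, let $G$ be quadratic and indefinite, and put $\hat\eps=\hat\eps(\Sigma^{1/2}Q\Sigma^{1/2})$. The infimum of the $\eps$ for which some IC experiment has $\Cov(\omega-m)\preceq\eps\Sigma$ lies between $\hat\eps/C$ and $C\hat\eps\log(2/\hat\eps)$, for a universal constant $C$.
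\end{proposition}

Nonlinear restrictions are essential here. By Lemma~\ref{lem:IC}, an IC experiment that is jointly normal with the state is supported on a proper affine subspace, so it achieves no $\eps<1$.

\section{Conclusion}

An experimenter's wish to disclose some information is a resource with which a designer can buy the disclosure of other information. Inequality \eqref{eq:P} states the terms of this trade, and staggered rounding carries it out. With quadratic payoffs, some such trade is profitable whenever the experimenter wants to reveal some things and conceal others.

The constants in Theorems~\ref{thm:main} and~\ref{thm:value} are large, and I do not identify an exactly optimal restriction. For nonquadratic payoffs, Theorem~\ref{thm:never} gives a sufficient condition that complements those of BCP. A necessary and sufficient condition for all smooth payoffs remains open.

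\appendix
\section{Proofs}

Throughout, $\Delta$ denotes the difference between the values of a quantity at two points under comparison.

\subsection{Proof of Lemma \ref{lem:price}}

\citet{DK} show that if the sender's payoff $G$ is a Lipschitz function of the posterior mean on a compact convex state space, then there is a convex Lipschitz $\bar p\ge G$ such that $\E\bar p(\omega)$ equals the sender's optimal value. Since $\E\bar p(\omega)\ge\E\bar p(X)\ge\E G(X)=\E\bar p(\omega)$, we have $\bar p=G$ on $\Gamma$. Comparing directional derivatives at $x\in\Gamma$ gives $\ell_x\le\bar p$ on the cube. Moreover, $\E\ell_X(\omega)=\E G(X)=\E\bar p(\omega)$. Hence $\ell_X(\omega)=p(\omega)=\bar p(\omega)$ almost surely, and $p=\bar p$ on the cube by continuity. This proves (1).

The function $p$ is convex and Lipschitz on $\R^d$. By Alexandrov's theorem, it has a second-order expansion at almost every point. Let $T_x$ be the set of $y$ for which there is $M<\infty$ with $(p-\ell_x)(y+z)\le M|z|^2$ for all $z\in\R^d$. By (1), $\omega\in T_X$ almost surely. The set $T_x$ is convex, and a convex subset of $\R^d$ contains the mean of any distribution concentrated on it. So $x\in T_x$ for almost every $x$. For such $x$ and any affine $\ell\le p$,
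\[
(\nabla\ell-\nabla G(x))\cdot z-M|z|^2\le G(x)-\ell(x)\qquad\text{for all }z .
\]
Maximizing over $z$ gives \eqref{eq:slack} with $M_x=4M$. \qed

\subsection{Proof of Lemma \ref{lem:offsets}}

I use the existence of tree codes \citep{Sch} in the following form. \emph{There is a universal integer $c_0$ such that, for every $k$, some map $T\colon\{0,1\}^k\to(\{0,1\}^{c_0})^k$ has this property: if two inputs first differ in entry $n$, then for every $n'\in\{n,\dots,k\}$ their images differ in at least half of the entries $n,\dots,n'$.}

\paragraph{Step 1: Positions and slots.}
A \emph{level} is an integer $s$, and its \emph{weight} is $4^{-s}$. Give each contested attribute $j$ one \emph{position} at every level $s$ with $16g_je_j\le4^{-s}\le g_j/16$. It has at least $\log_4(1/e_j)-5$ positions. For each aligned attribute $i$, define the integer $r_i$ by $g_ie_i\le4^{-r_i}<4g_ie_i$, and give $i$ one \emph{slot} at every level $s\ge r_i$. Label $\A=\{1,\dots,k\}$ so that $r_1\le\dots\le r_k$. For a set $Z$ of positions or slots, put
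\[
W_Z(s)=\sum_{z\in Z}\min\{1,4^{s-\mathrm{level}(z)}\}.
\]
I claim that
\begin{equation}\label{eq:W}
W_{\mathrm{positions}}(s)\le W_{\mathrm{slots}}(s)\qquad\text{for every level }s .
\end{equation}
It suffices to compare each side with the corresponding side of \eqref{eq:P}, taken at $t=4^s$ with logarithms to base $4$.

For $i\in\A$, let $x=4^q=4^{s-r_i}$. The slots of $i$ contribute $\frac43x$ if $q\le0$, and $q+\frac43$ if $q\ge0$. In both cases this is at least $\log_4(1+x)\ge\log_4(1+tg_ie_i)$.

For $j\in\B$ with $N\ge1$ positions, let $x=4^q$ be $t$ times the largest of their weights. The term of $j$ in \eqref{eq:P} is at least $f(x)=\log_4\frac{1+16x}{1+4^{-N-1}x}$. The function $f$ is increasing and concave, with $f(0)=0$ and $f(1)\ge2$. If $q\le0$, the positions contribute at most $\frac43x\le f(x)$. If $0\le q\le N$, they contribute at most $q+\frac43\le q+2-\log_4\frac54\le f(x)$. If $q>N$, they contribute $N\le f(4^N)\le f(x)$. This proves \eqref{eq:W}.

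\paragraph{Step 2: Assigning positions to slots.}
Go through the levels in increasing order, maintaining disjoint pairs of one contested and one aligned attribute. At each level, first dissolve the pairs whose contested attribute has run out of positions. Then form as many new pairs as possible between unpaired attributes that have, respectively, a position and a slot at this level. Within each pair, assign this level's position to this level's slot.

Call the remaining positions \emph{waiting} and the remaining slots \emph{free}. No level has both. The positions of each $j$ consist of a waiting segment followed by a paired segment, either of which may be empty. The paired segment occupies consecutive slots of a single aligned attribute.

Next, scan the waiting positions in order of increasing level. \emph{Accept} a position if the number accepted so far is less than the number of free slots at smaller levels, and \emph{reject} it otherwise. The number of such free slots is constant along the waiting segment of any $j$. Hence the accepted positions of $j$ form an initial segment.

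List the accepted positions attribute by attribute, ordering attributes by their first level. List the free slots run by run, ordering runs by their first level, where a run is a maximal sequence of consecutive free slots of one attribute. Within attributes and runs, list by increasing level. Assign the $n$th accepted position to the $n$th free slot.

Each accepted position receives a slot of smaller level. Indeed, let $j$ have an accepted position, let $s$ be its first level, and let $M$ be the number of free slots at levels below $s$. No run includes level $s$, so these $M$ slots head their list. Every accepted position of $j$, or of an attribute listed before $j$, was accepted when fewer than $M$ had been accepted. So there are at most $M$ such positions.

\paragraph{Step 3: The rejected positions.}
Let $s_1\le s_2\le\cdots$ be the levels of the rejected positions, and take $s=s_n$. Since a position is rejected at level $s$, the numbers of accepted positions and of free slots at levels up to $s$ are equal. So, at these levels, there are exactly as many slots as unrejected positions. Cancelling them in \eqref{eq:W} gives
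\[
W_{\mathrm{rejected}}(s)\le\sum_{\text{slots of level }s'>s}4^{s-s'}\le\sum_{i=1}^k\min\{1,\tfrac434^{s-r_i}\}\le n-1+\tfrac43\sum_{i\ge n}4^{s-r_i}.
\]
The left side equals $n-1+\sum_{n'\ge n}4^{s-s_{n'}}$. Therefore
\begin{equation}\label{eq:tails}
\sum_{n'\ge n}4^{-s_{n'}}\le\tfrac43\sum_{i\ge n}4^{-r_i}\qquad\text{for every }n .
\end{equation}
In particular, at most $k$ positions are rejected.

\paragraph{Step 4: The offsets.}
For each $j$, declare \emph{blank} its last accepted position and its first and last paired positions, where these exist. Let $n_j$ be the number of its other positions, so that $4^{-n_j}\le4^8e_j$. Write the first $n_j$ binary digits of $y_j$ into these positions, in order. The first position of $j$ has weight above $g_j/64$, and there are at most three blanks. Hence
\begin{equation}\label{eq:digit}
\text{the position of digit $n$ of $y_j$ has weight at least }4^{-5}g_j4^{-n}.
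\end{equation}
By Step 2, the same bound holds for the slot assigned to that position, if there is one.

Copy each digit into its assigned slot, and write $0$ in all other slots. A \emph{block} is a maximal sequence of consecutive slots of one attribute that hold digits. Every block holds consecutive digits of a single $y_j$, in order. This is because paired segments begin and end with blanks, while within a run of free slots the contested attribute changes only after a blank.

List the contents of the rejected positions in the order of Step 3, counting blanks as $0$, and pad with zeros to length $k$. Let $(T_1,\dots,T_k)$ be the image of this string under the tree code. Give attribute $i$ an additional \emph{header} block, which holds $T_i$ at levels $r_i-c_0-1,\dots,r_i-2$. The \emph{value} $V_b$ of a block $b$ is the sum of $2^{-s}$ over the levels $s$ at which it holds a $1$. Define
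\[
o_i=2^{r_i-c_0-2}\sum_{b\text{ a block of }i}V_b\ \in[0,1].
\]

\paragraph{Step 5: Distances.}
Fix $y$ and $y'$. Suppose some block of $i$ differs between them. Let $b$ be the first such block, and let $s$ be its last level. Then $|\Delta V_b|\ge2^{-s}$. No block of $i$ includes level $s+1$, so the absolute changes of the later blocks sum to at most $2^{-s-1}$. It follows that $|\sum_b\Delta V_b|\ge\frac13\sum_b|\Delta V_b|$, where the sums run over the blocks of $i$. Squaring and summing over $i$,
\begin{equation}\label{eq:blocks}
\sum_{\text{all blocks}}(\Delta V_b)^2\le9\cdot4^{c_0+3}\sum_{i\in\A}g_ie_i(\Delta o_i)^2 .
\end{equation}

Now take $j\in D$, and consider the first digit in which $y_j$ and $y_j'$ differ. Suppose it lies in a block $b$ that ends with digit $n$, at level $s$. Read as integers, the two contents of $b$ differ by some $q\ge1$. Then $|\Delta y_j|\le(q+1)2^{-n}\le2q2^{-n}$ and $|\Delta V_b|=q2^{-s}$. By \eqref{eq:digit}, $g_j(\Delta y_j)^2\le4^6(\Delta V_b)^2$. Distinct attributes use distinct blocks.

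Otherwise the digit lies in a rejected position, and by \eqref{eq:digit}, $g_j(\Delta y_j)^2$ is at most $4^6$ times the weight of that position. Let $n$ be the first entry in which the two inputs of the tree code differ. The weights in question sum to at most
\[
\sum_{n'\ge n}4^{-s_{n'}}\le\tfrac43\sum_{i\ge n}4^{-r_i}\le\tfrac83\sum_{i:\,T_i\ne T_i'}4^{-r_i}\le\tfrac83\sum_{\text{headers}}(\Delta V_b)^2 .
\]
The first inequality is \eqref{eq:tails}. The second follows from the tree-code property by summation by parts, since $4^{-r_i}$ is nonincreasing in $i$. Adding the two cases and using \eqref{eq:blocks} proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Both parts remain true when $\kappa$ is increased, so it suffices to find a constant for each.

\paragraph{Part (1).}
There is $c_1>0$, depending only on $\bar h$, such that
\[
\E\exp\big(-\lambda(\omega_j-y)^2\big)\le(1+c_1\lambda)^{-1/2}\qquad\text{for all }\lambda>0,\ y\in\R .
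\]
For $\lambda\ge2\pi\bar h^2$, this holds because the left side is at most $\bar h\sqrt{\pi/\lambda}$. For smaller $\lambda$, use the bound $\frac12+\frac12\exp(-\lambda/(16\bar h^2))$, which holds because $|\omega_j-y|\ge1/(4\bar h)$ with probability at least $\frac12$.

Let $\mathcal I$ denote mutual information. The variational formula for relative entropy, applied to the conditional distribution of $\omega_j$ given any random variable $Z$, now yields
\begin{equation}\label{eq:DV}
\tfrac12\log(1+c_1\lambda)\le\mathcal I(\omega_j;Z)+\lambda\,\E\Var(\omega_j\mid Z).
\end{equation}

Let $m$ be IC, and fix $S\subseteq\B$ and $t>0$. For $i\in\A\cup S$, put
\[
U_i=\sqrt{tg_i}\,(\omega_i-m_i),\qquad x_i=\E U_i^2=tg_ie_i(m),\qquad O_i=U_i+\xi_i,
\]
where the $\xi_i$ are independent standard normal noises. Let $Z=(\omega_\A,O)$. Independence of the attributes, data processing, and the capacity bound for the Gaussian channel give
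\[
\sum_{j\in S}\mathcal I(\omega_j;Z)\le\mathcal I(\omega_S;Z)=\mathcal I(\omega_S;O\mid\omega_\A)\le\mathcal I(U;O)\le\tfrac12\sum_{i\in\A\cup S}\log(1+x_i).
\]
Take two copies of $(\omega,m)$ that are independent given $Z$. They share $\omega_\A$, so Lemma~\ref{lem:IC} gives $t\sum_Sg_j(\Delta m_j)^2\le t\sum_\A g_i(\Delta m_i)^2=\sum_\A(\Delta U_i)^2$. Hence $t\sum_Sg_j(\Delta\omega_j)^2\le2\sum_{\A\cup S}(\Delta U_i)^2$. Taking expectations, and comparing with the best linear estimate of $U_i$ from $O_i$,
\[
t\sum_{j\in S}g_j\,\E\Var(\omega_j\mid Z)\le2\sum_{i\in\A\cup S}\E\Var(U_i\mid Z)\le2\sum_{i\in\A\cup S}\frac{x_i}{1+x_i}.
\]
Sum \eqref{eq:DV} over $j\in S$ with $\lambda=tg_j/4$. Since $\log(1+x)+\frac{x}{1+x}\le\log(1+3x)$, we obtain
\[
\sum_{j\in S}\log(1+c_1tg_j/4)\le\sum_{i\in\A\cup S}\log\big(1+3tg_ie_i(m)\big).
\]
Replace $t$ by $4t/c_1$, put $\kappa=12/c_1$, and choose $S=\{j\in\B:\kappa e_j(m)<1\}$. The result is \eqref{eq:P} for $\kappa e(m)$.

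\paragraph{Part (2).}
Take $n_j$ and $o$ from Lemma~\ref{lem:offsets}, and set $N_i=\lfloor(32C_0\bar h^2e_i)^{-1/2}\rfloor$. For $\kappa$ large, $N_i\ge2$. Let $m,m'$ be two posterior means of this staggered rounding. Their contested coordinates lie in the reported dyadic intervals, and agree whenever those intervals agree. By \eqref{eq:bracket} and Lemma~\ref{lem:offsets},
\[
\sum_{i\in\A}g_i(\Delta m_i)^2\ge2C_0\sum_{i\in\A}g_ie_i(\Delta o_i)^2\ge2\sum_{j\in\B}g_j(\Delta m_j)^2 .
\]
Thus $G(m-m')>0$ whenever $m\neq m'$, and every garbling that changes the posterior mean strictly hurts the experimenter. The error on $j\in\B$ is at most $4^{-n_j}\le4^8e_j$. Each bracket of $i\in\A$ has length at most $3\bar h/(2N_i)$, so its error is at most $288C_0\bar h^4e_i$. \qed

\subsection{Proof of Theorem \ref{thm:never}}

Let $F$ be the distribution of $X$. In this proof, $c$ and $C$ are positive constants that may change from line to line. They do not depend on the scale $r$ or the distribution $\nu$ below. For a random vector, $\Var$ is the trace of its covariance.

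\paragraph{Step 1: Pooling is costly.}
Let $x$ satisfy (a), (b), and \eqref{eq:slack}. As $x'\to x$ within $\Gamma$,
\[
G(x')-\ell_x(x')=G(x)-\ell_{x'}(x)+o(|x'-x|^2)\ge\frac{|\nabla G(x')-\nabla G(x)|^2}{M_x}+o(|x'-x|^2).
\]
Using (a) near $x$, and (b) and compactness elsewhere, we find $c_x>0$ such that $G(x')-\ell_x(x')\ge c_x|x'-x|^2$ for all $x'\in\Gamma$. Choose a Borel set $K\subseteq\Gamma$ with $F(K)>0$ on which (a)--(c) hold and on which $c_x$ and $M_x$ can be taken constant.

Let $\nu$ be a distribution on $\Gamma$ with mean $\bar s$. Let $\ell$ be an affine function supporting $p$ at $\bar s$, and put $f=p-\ell\ge0$. For $s\in K$ and $s'\in\Gamma$, \eqref{eq:slack} gives
\[
c|s'-s|^2\le(p-\ell_s)(s')=f(s')-f(s)+(\nabla\ell-\nabla G(s))\cdot(s'-s)\le f(s')+C\sqrt{f(s)}\,|s'-s|.
\]
Thus $|s'-s|^2\le C(f(s)+f(s'))$. By Lemma~\ref{lem:price}(1), $\int f\de\nu\le\int G\de\nu-G(\bar s)$. Therefore
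\begin{equation}\label{eq:firm}
\int G\de\nu-G(\bar s)\ \ge\ c\int_K\!\int|s-s'|^2\de\nu(s')\de\nu(s).
\end{equation}

\paragraph{Step 2: Two groups of messages.}
By the Besicovitch differentiation theorem, we can choose $x_0\in K$ that is an $F$-Lebesgue point of $\mathbf 1_K$ and of $\Sigma(\cdot)$, and such that $\mu(r)\ge cr^d$ for small $r$. Here $\mu(r)=F(B_r)$, and $B_r$ is the closed ball of radius $r$ around $x_0$.

I claim that $\mu(r)\le C\sqrt r$ for small $r$. Given $X\in B_r$, the state has density at most $C/\mu(r)$ on the cube. Its conditional mean $y$ lies in $B_r$, and its conditional covariance satisfies $\Sigma_r\succeq c\mu(r)^2I$. Let $a$ be a unit vector with $a^\top D^2G(x_0)a>0$, and let $\theta=c\mu(r)^2$ with $c$ small. On the event $X\in B_r$, the experimenter could instead send two new messages, with probabilities $\frac12(1\pm\theta a^\top\Sigma_r^{-1}(\omega-y))$. They are equally likely and induce the posterior means $y\pm\theta a$. His conditional payoff would change by at least $c\theta^2-Cr^2$. This cannot be positive, which proves the claim.

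There are arbitrarily small $r$ with $\mu(r)\ge3\mu(2r^{5/4})$. Otherwise, along $r_{n+1}=2r_n^{5/4}$ we would have $\mu(r_n)\ge c3^{-n}$, although $r_n$ decays doubly exponentially. From now on, let $r\to0$ along such values, and put
\[
\delta=r^{3/2},\qquad\eps=r^{7/4}.
\]
The monotone function $\log\mu$ increases by $O(\log(1/r))$ on $[r^{5/4},2r]$. Each of $[r^{5/4},2r^{5/4}]$ and $[r,2r]$ contains at least $\lfloor r^{-1/4}\rfloor$ nonoverlapping intervals of length $\delta$. So they contain radii $\rho_1$ and $\rho_2$, respectively, with $\mu(\rho_i+\delta)/\mu(\rho_i)\to1$. Define
\begin{gather*}
K_1=K\cap B_{\rho_1},\qquad K_*=K\cap B_{\rho_2},\qquad K_2=K_*\setminus K_1,\\
N_1=B_{\rho_1+\delta}\setminus K_1,\qquad N_2=B_{\rho_2+\delta}\setminus K_*,
\end{gather*}
and let $q_i=F(K_i)$. Since $x_0$ is a density point of $K$ and $\mu(\rho_2)\ge3\mu(\rho_1)$, we have $0<q_1\le q_2$ and $F(N_i)=o(q_i)$.

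\paragraph{Step 3: The restriction.}
By (c), there is a vector $b$ with $\|b\|_1\le1$ such that $v_0=\Sigma(x_0)b$ satisfies $v_0^\top D^2u(x_0)v_0>0$. For $\sigma\in\{-1,0,1\}$, define a signal $S^\sigma$ as follows. It equals $X$, except that when $X\in K_1$ it is redrawn with probability $2\eps$. The new draw comes from $F(\cdot\mid K_1)$ with probability $\frac12(1+\sigma b\cdot(\omega-X))$, and from $F(\cdot\mid K_2)$ otherwise.

Put $\eps'=\eps q_1/q_2\le\eps$, $\bar x=\E[X\mid X\in K_1]$, and $v=\E[\Sigma(X)\mid X\in K_1]\,b$, so that $v\to v_0$. For every $\sigma$, the distribution of $S^\sigma$ has density with respect to $F$ equal to $1-\eps$ on $K_1$, to $1+\eps'$ on $K_2$, and to $1$ elsewhere. By Bayes' rule, the posterior mean is $Z^\sigma=S^\sigma+\phi^\sigma(S^\sigma)$, where
\[
\phi^\sigma(s)=\frac{\eps}{1-\eps}(\bar x+\sigma v-s)\mathbf 1_{K_1}(s)+\frac{\eps'}{1+\eps'}(\bar x-\sigma v-s)\mathbf 1_{K_2}(s).
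\]
Since $u$ has positive curvature in direction $v$ near $x_0$,
\[
\tfrac12\E u(Z^1)+\tfrac12\E u(Z^{-1})\ge\E u(Z^0)+c\eps^2q_1 .
\]
The signal $S^0$ is a garbling of $X$, so $Z^0=\E[X\mid S^0]$ and
\[
\E u(X)-\E u(Z^0)\le C\,\E|X-Z^0|^2\le C\,\E|X-S^0|^2\le C\eps r^2q_1=o(\eps^2q_1).
\]
Hence we can fix $\sigma\in\{-1,1\}$, and drop it from the notation, such that
\begin{equation}\label{eq:gain}
\E u(Z)\ge\E u(X)+c\eps^2q_1 .
\end{equation}

\paragraph{Step 4: The experimenter garbles little.}
Let $Y$ be a best reply to the restriction $S$. For a realization of $Y$, let $\nu$ be the conditional distribution of $S$. For $\tau\in[0,1]$, put $z_\tau(s)=s+\tau\phi(s)$, $\bar z_\tau=\int z_\tau\de\nu$, and
\[
\Lambda(\tau)=\int G(z_\tau)\de\nu-G(\bar z_\tau).
\]
Almost surely $\Lambda(1)\le0$, since the experimenter could reveal $S$ after any set of realizations of $Y$. If $\nu(K_*)=0$, then $\Lambda(1)=\Lambda(0)\ge0$ by \eqref{eq:firm}. So revealing $S$ after these realizations gives another best reply $Y'$.

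Suppose $\nu(K_*)>0$, and define
\[
J=\int_{K_*}\!\int|s-s'|^2\de\nu(s')\de\nu(s),\qquad R=\int_{K_*}\!\int|\phi(s)-\phi(s')|^2\de\nu(s')\de\nu(s).
\]
Then
\begin{equation}\label{eq:var}
\nu(K_*)\Var_\nu(z_\tau)\le2(J+R).
\end{equation}
Differentiating $\Lambda$ gives
\[
\Lambda'(\tau)=\tfrac12\iint\Delta\nabla G(z_\tau)\cdot\Delta\phi\de\nu\de\nu+\Big(\int\nabla G(z_\tau)\de\nu-\nabla G(\bar z_\tau)\Big)\cdot\int\phi\de\nu .
\]
Since $\phi$ vanishes off $K_*$, the first term is at most $C\sqrt{(J+R)R}$ in absolute value. Since $G\in C^3$, the second is at most $C\Var_\nu(z_\tau)\,\eps\nu(K_*)\le C\eps(J+R)$ in absolute value. By \eqref{eq:firm},
\[
cJ\le\Lambda(0)-\Lambda(1)\le C\sqrt{(J+R)R}+C\eps(J+R),
\]
and hence $J\le CR$ for small $r$.

Let $\psi=\eps^2\mathbf 1_{N_1}+\eps'^2\mathbf 1_{N_2}$. For $s\in K_*$ and $s'\in\Gamma$,
\[
|\phi(s)-\phi(s')|^2\le C(\eps/\delta)^2|s-s'|^2+C\psi(s')+C\,\mathbf 1_{K_*}(s')\psi(s).
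\]
The first term covers the cases in which $|s-s'|>\delta$ or both points lie in the same $K_i$. Three cases remain. If $s\in K_1$, then $s'\in N_1$. If $s\in K_2$ and $s'\in K_1$, then $s\in N_1$. If $s\in K_2$ and $s'\notin K_*$, then $s'\in N_2$ and the left side is at most $C\eps'^2$.

Integrating, $R\le C(\eps/\delta)^2J+C\nu(K_*)\int\psi\de\nu$. Since $\eps/\delta\to0$ and $J\le CR$, we get $J+R\le C\nu(K_*)\int\psi\de\nu$. By \eqref{eq:var}, $\Var_\nu(z_1)\le C\int\psi\de\nu$. Averaging over the realizations of $Y$,
\[
\E u(Z)-\E u(Y')\le C\,\E|Z-Y'|^2\le C\,\E\psi(S)=o(\eps^2q_1+\eps'^2q_2)=o(\eps^2q_1).
\]
Together with \eqref{eq:gain}, this shows that the IC experiment $Y'$ is strictly better for the designer than $X$ when $r$ is small. \qed

\subsection{Proof of Theorem \ref{thm:value}}

Write $\Phi(t)=\sum_{i\in\A}\log(1+tg_i)$ and $a=\sum_{i\in\A}g_i$. In this proof, constants $C$ depend only on $\bar h$.

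\paragraph{Upper bound.}
Let $m$ be IC, and put $v_j=\Var(m_j)$. For $i\in\A$, let $O_i=\sqrt{tg_i}\,m_i+\xi_i$ with independent standard normal noises. Put $\tau_j=\Var(\E[m_j\mid O])=\Var(\E[\omega_j\mid O])\le v_j$. Pinsker's inequality gives $\tau_j\le\frac12\mathcal I(\omega_j;O)$. By independence, $\sum_\B\tau_j\le\frac12\mathcal I(\omega;O)\le\frac14\Phi(t)$. Lemma~\ref{lem:IC}, applied to two copies of $m$ that are independent given $O$, yields
\[
t\sum_{j\in\B}g_j(v_j-\tau_j)\le t\sum_{i\in\A}g_i\,\E\Var(m_i\mid O)\le\sum_{i\in\A}\frac{tg_i}{1+tg_i}\le\Phi(t).
\]
Since $v_j\min\{1,tg_j\}\le\tau_j+tg_j(v_j-\tau_j)$, the vector $\frac45v$ satisfies \eqref{eq:LP}. The aligned attributes contribute at most $\sum_\A w_i$.

\paragraph{Lower bound.}
Each attribute has variance at least $\sigma^2=1/(12\bar h^2)$. So full delegation gives $V^*\ge\sigma^2\sum_\A w_i$. Two further restrictions are needed.

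First, let $\eta=\sigma^2/(2\kappa)$. Call $S\subseteq\B$ \emph{light} if $\sum_S\min\{1,tg_j\}\le\eta^2\Phi(t)$ for all $t$. For such $S$, the profile equal to $\eta$ on $\A\cup S$ and to $1$ elsewhere lies in $P$. Indeed, the left side of \eqref{eq:P} is at least $\eta\Phi(t)$, and $\log\frac{1+x}{1+\eta x}\le\min\{1,x\}/\eta$. Theorem~\ref{thm:main} then gives $V^*\ge\frac12\sigma^2\sum_Sw_j$.

Second, fix $j\in\B$ and let $\theta^2=\min\{1,a/(16\bar h^2g_j)\}$. Report a coin that shows $1$ with probability $\frac12(1+\theta(\omega_j-\E\omega_j))$ and $0$ otherwise. Also report one of two brackets for each aligned attribute, using the coin as offset. The posterior means of $\omega_j$ are $\E\omega_j\pm\theta\Var(\omega_j)$, and differ by at most $\theta/2$. By \eqref{eq:bracket} and Lemma~\ref{lem:IC}, this experiment is IC. Hence $w_j\le C(1+g_j/a)V^*$.

Now let $v$ satisfy \eqref{eq:LP}. Letting $t\to0$ shows that $\sum_\B v_jg_j\le a$. I round $v$ by systematic sampling. Starting at $0$, lay out adjacent half-open intervals of lengths $\eta^2v_j$, in order of decreasing $g_j$. Draw $U$ uniformly from $[0,1)$, and let $S$ consist of the attributes whose intervals contain one of $U+1,U+2,\dots$. Let $f_t$ equal $\min\{1,tg_j\}$ on the interval of $j$, and $0$ beyond the last interval. This function is nonincreasing, so
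\[
\sum_{n\ge1}f_t(U+n)\le\int_0^\infty f_t\le\eta^2\Phi(t).
\]
Thus $S$ is always light. Let $\pi_j$ be the length of the part of $j$'s interval that lies in $[0,1)$. Then $\Pr(j\in S)=\eta^2v_j-\pi_j$, $\sum\pi_j\le1$, and $\sum\pi_jg_j\le a$. Therefore
\[
\eta^2\sum_{j\in\B}w_jv_j=\E\sum_{j\in S}w_j+\sum_{j\in\B}\pi_jw_j\le CV^*+CV^*\sum_{j\in\B}\pi_j(1+g_j/a)\le3CV^* .
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:rates}}

We have $0<\hat\eps\le1$, and the constant profile $\eps$ lies in $P$ if and only if $\eps\ge\hat\eps$. So Theorem~\ref{thm:main} gives $\hat\eps/\kappa\le\eps^*\le\kappa\hat\eps$, the second inequality being trivial if $\hat\eps>1/\kappa$.

In the symmetric case, put $q=n/k$ and $s=tb$. The condition on $\eps\le1$ becomes
\[
\Big(\frac{1+s}{1+\eps s}\Big)^q\le1+\eps s\,\frac ab\qquad\text{for all }s>0 .
\]
Let $q\le1$. The condition holds at $\eps=qb/a$ by Bernoulli's inequality, and letting $s\to0$ shows that it requires $\eps\ge qb/(2a)$. Let $q\ge1$. Taking $s=1/\eps$ shows that it requires $\eps\ge\frac14(b/a)^{1/q}$. The fraction on the left is at most $\min\{1+s,1/\eps\}$, so the left side is at most $1+q\eps^{1-q}s$. Since $q\le2^q$, it follows that $\hat\eps\le2(b/a)^{1/q}$. \qed

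\subsection{Proof of Proposition \ref{prop:gauss}}

After an affine change of coordinates, the attributes are independent standard normals and $Q$ is diagonal, with the eigenvalues of $\Sigma^{1/2}Q\Sigma^{1/2}$ as entries. The proof of Theorem~\ref{thm:main}(1) uses only independence, finite variances, and an upper bound on the densities. This gives the lower bound.

For the upper bound, let $L^2=2\log(2/\hat\eps)$ and $R=2L+2$. Pool each of the two tails $|\omega_j|>L$ of each contested attribute to its mean. This creates an error of at most $\hat\eps$, and leaves values in an open interval of length $R$. Rescaling that interval to unit length multiplies the contested stakes by $R^2$. For the new stakes, the profile equal to $\hat\eps$ on $\B$ and to $R^2\hat\eps$ on $\A$ lies in $P$.

Let $\kappa$ be the constant of Theorem~\ref{thm:main} for $\bar h=1$. If $R^2\hat\eps>1/\kappa$, the uninformative experiment meets the claimed bound. Otherwise, follow the proof of Theorem~\ref{thm:main}(2), which does not use the densities of the contested attributes, but cut each aligned attribute at the points $(n+o_i/2)/N_i$ for $n\in\mathbb Z$. When an interval of length at most $1$ is translated, the conditional mean of a standard normal moves at a rate equal to one minus the conditional variance. This rate is at least $1/2$, so \eqref{eq:bracket} holds with $\bar h=1$. The resulting experiment is IC, and all its errors are at most a universal multiple of $R^2\hat\eps$. Its cells are boxes, so its error covariance is diagonal. \qed

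\end{document}
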